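\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corl}[thm]{Corollary}
\newtheorem{thms}{Theorem}[subsection]
\newtheorem{props}[thms]{Proposition}
\newtheorem{lems}[thms]{Lemma}
\newtheorem{corls}[thms]{Corollary}
\theoremstyle{definition}
\newtheorem{defns}[thms]{Definition}
\newtheorem{notas}[thms]{Notation}
\newtheorem{rems}[thms]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[The hit problem and the cohomology of the Steenrod algebra]
{The hit problem for the polynomial algebra\\ determines the cohomology\\ of the Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $P_k=\F_2[x_1,\ldots,x_k]$ as a module over the mod-2 Steenrod algebra $\A$, and put $QP_k=\F_2\otimes_\A P_k$.

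Peterson's \textit{hit problem} is to describe $QP_k$. A main reason to study it is Singer's proposal to compute $\Ext_\A(\F_2,\F_2)$ from the representations $QP_k$. His transfer, however, is not an isomorphism in general.

We prove that these representations nevertheless determine the whole of $\Ext_\A(\F_2,\F_2)$, together with its product. If $q\geqslant\max\{4,2t\}$ is a power of two, then $\Ext_\A^{*,t}(\F_2,\F_2)$ is dual, after extension of scalars to $\F_q$, to the homology of one explicit linear combination of permutations acting on $QP_q$ in degree $q+t$. We also embed each $\Ext_\A^{s,t}(\F_2,\F_2)$ in the cohomology of a general linear group with coefficients in the dual of $QP_k$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $P_k=\F_2[x_1,\ldots,x_k]$, with generators of degree one, be the mod-2 cohomology of an elementary abelian 2-group of rank $k$. It carries commuting actions of the Steenrod algebra $\A$ and of the general linear group $GL_k$ over $\F_2$. For an $\A$-module $M$, we write $QM=M/\A^+M$, where $\A^+$ is the augmentation ideal. The elements of $\A^+M$ are called \textit{hit}, and $QM$ is the space of \textit{cohits}. A subscript $n$ indicates the part of degree $n$.

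The \textit{hit problem}, posed by Peterson \cite{pe}, is to determine $QP_k$. Wood \cite{wo} found the degrees in which this space vanishes. It was computed by Peterson for $k\leqslant2$, by Kameko \cite{ka} for $k=3$, and by Kameko and Sum for $k=4$ (see \cite{su2}). For $k=5$ we refer to Sum \cite{su23,su26}, and for bounds in arbitrary rank to Ph\'uc and Danchev \cite{pd}. The books of Walker and Wood \cite{ww} give a full account of the subject.

Much of this work is motivated by the Adams spectral sequence. Let $K_k(n)$ be the dual of $(QP_k)_n$. Singer \cite{si} defined a transfer
\[
\F_2\otimes_{GL_k}K_k(n)\longrightarrow\Ext_\A^{k,k+n}(\F_2,\F_2),
\]
with the aim of computing the target by modular representation theory. The transfer is bijective for $k\leqslant3$, by Singer \cite{si} and Boardman \cite{bo}. It misses $Ph_1\in\Ext^{5,14}$ \cite{si} and $g\in\Ext^{4,24}$ \cite{bhh}, and it fails to be bijective in every rank $k\geqslant5$ \cite{hu}. There are now also counterexamples to its injectivity (see Ph\'uc \cite{ph}). This leaves the question behind Singer's construction: \textit{can the cohomology of the Steenrod algebra be recovered from the representations $QP_k$?}

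In this paper, we show that it can, in every bidegree. We do not tie the number of variables to the homological degree, and we take homology in place of coinvariants.

Let $q=2^r\geqslant4$, and index the variables of $P_q$ by the elements of the field $\F_q$. The affine group of $\F_q$ permutes them by
\[
\tau_b(x_a)=x_{a+b},\qquad\sigma_\lambda(x_a)=x_{\lambda a}\qquad(b\in\F_q,\ \lambda\in\F_q^*).
\]
For a representation $V$ of this group over $\F_q$, and for $s\in\mathbb Z/(q-1)$, we set
\begin{equation}\label{ct11}
\partial=\sum_{b\in\F_q^*}b^{-1}\tau_b,\qquad V(s)=\{v\in V:\sigma_\lambda v=\lambda^{-s}v\text{ for all }\lambda\}.
\end{equation}
Then $\partial^2=0$ and $\partial V(s)\subset V(s-1)$. We denote by $H_s(V)$ the homology of $\partial$ at $V(s)$. Our main result is the following.

\begin{thm}\label{dl1}
Let $q\geqslant4$ be a power of two. If $0\leqslant t\leqslant q/2$ and $0\leqslant s\leqslant q-2$, then there is an isomorphism
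\[
H_s\big(\F_q\otimes(QP_q)_{q+t}\big)\cong\F_q\otimes\Tor^\A_{s,t}(\F_2,\F_2).
\]
\end{thm}

The group $\Tor^\A_{s,t}(\F_2,\F_2)$ is dual to $\Ext_\A^{s,t}(\F_2,\F_2)$ and is zero for $s>t$. So a single cohit module gives the entire Adams $E_2$-term in internal degree $t$. For instance, $Ph_1$ is detected in $(QP_{32})_{46}$ and $g$ in $(QP_{64})_{88}$.

It follows that a description of the representations $QP_k$, even restricted to the symmetric groups $\Sigma_k$, must contain a description of the Adams $E_2$-term. This is in contrast with the rational hit problem, where Dotsenko \cite{do} has proved Wood's conjecture that the answer is the regular representation.

Let $P_k^+=x_1x_2\cdots x_kP_k$, an $\A$-module summand of $P_k$. The higher Tor groups of the polynomial algebra are also determined by cohits.

\begin{corl}\label{hq}
For $q,s,t$ as in Theorem \ref{dl1} and any $j\geqslant0$, there is an isomorphism of $GL_j$-modules
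\[
H_s\big(\F_q\otimes Q(P_j\otimes P_q^+)_{q+t}\big)\cong\F_q\otimes\Tor^\A_{s,t}(\F_2,P_j).
\]
Here $Q(P_j\otimes P_q^+)$ is a direct summand of $QP_{j+q}$.
\end{corl}

The next theorem is stated over $\F_2$ and recovers the product. Write $\Ext^{s,t}$ for $\Ext^{s,t}_\A(\F_2,\F_2)$, and $K_k^+(n)$ for the dual of $(QP_k^+)_n$. The tensor product of functionals gives pairings $K_k^+(n)\otimes K_l^+(n')\to K^+_{k+l}(n+n')$, and hence cross products in group cohomology.

\begin{thm}\label{dl2}
For $k\geqslant\max\{1,2t\}$, there are homomorphisms
\[
\Theta_k:\Ext^{s,t}\longrightarrow H^s\big(\Sigma_k;K_k^+(k+t)\big)
\]
with the following properties.

{\rm i)} If $\Theta_k(y)$ and $\Theta_l(z)$ are defined, then the restriction of $\Theta_{k+l}(yz)$ to $\Sigma_k\times\Sigma_l$ is $\Theta_k(y)\times\Theta_l(z)$.

{\rm ii)} Let $E\subset\Sigma_k$ be an elementary abelian $2$-group of order greater than $t$ which permutes the variables freely, and let $e$ be the product of the non-zero classes in $H^1(E)$. Then $\Theta_k$ induces an isomorphism
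\[
H^*(E)[e^{-1}]\otimes\Ext^{*,t}\ \cong\ H^*\big(E;K_k^+(k+t)\big)[e^{-1}].
\]

{\rm iii)} There is an absolute constant $c$ with the following property. If $k\geqslant6s+2t+c$ and $k$ is divisible by a power of two greater than $t$, then $\Theta_k$ lifts to a monomorphism
\[
\Ext^{s,t}\longrightarrow H^s\big(GL_k;K_k(k+t)\big).
\]
\end{thm}

One ingredient of the proofs is the following exact computation, valid in all ranks.

\begin{thm}\label{dl3}
If $0\leqslant2t\leqslant k$, then $\Tor^\A_{s,k+t}(\F_2,P_k^+)=0$ for all $s\geqslant1$, and $\dim(QP_k^+)_{k+t}$ is the coefficient of $z^t$ in
\[
(1-z)^{-k}\prod_{i\geqslant1}\big(1-z^{2^i-1}\big).
\]
\end{thm}

These results do not solve the hit problem. Theorem \ref{dl1} uses the action of the permutations, and we do not know whether the dimensions alone determine $\Ext^{s,t}$. Moreover, the rank grows with $t$, so the theorem is not an efficient way to compute.

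The proof combines two facts about $P_q^+$ near its bottom degree. It is free over $\A$, and its only $\partial$-homology is the bottom class. Freeness of Thom modules in a range goes back to Thom \cite{th}, and tensor powers were used to produce free modules by J.~Smith (see \cite[Appendix C]{ra}). Our linear range comes from a theorem of Church and Ellenberg \cite{ce}. The second fact is a form of the localization theorem of Smith theory (see Quillen \cite{qu}). The element $1+\partial$ generates a shifted cyclic subgroup in the sense of Carlson \cite{ca}, and the splitting into eigenspaces resembles that of Campbell and Selick \cite{cs}.

In Section \ref{s2}, we fix notation and state the results quoted from the literature. In Section \ref{s3}, we prove Theorem \ref{dl3} and a version of Theorem \ref{dl1} with coefficients in an arbitrary module. Section \ref{s4} contains the proofs of Theorem \ref{dl1}, Corollary \ref{hq} and Theorem \ref{dl2}. In Section \ref{s5}, we write out the first cases.

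\section{Preliminaries}\label{s2}

All $\A$-modules in this paper are graded, bounded below and of finite type. We write $\Tor_{s,n}(M)$ for $\Tor^\A_{s,n}(\F_2,M)$.

\subsection{The bar complex and the module $P_k^+$}\

\begin{notas}
The reduced bar complex of $M$ is $B_s(M)=(\A^+)^{\otimes s}\otimes M$, with differential
\[
d\big([\theta_1|\ldots|\theta_s]m\big)=\sum_{i=1}^{s-1}[\theta_1|\ldots|\theta_i\theta_{i+1}|\ldots|\theta_s]m+[\theta_1|\ldots|\theta_{s-1}]\theta_sm.
\]
It is an exact functor of $M$. Its homology in internal degree $n$ is $\Tor_{*,n}(M)$, and $\Tor_{0,n}(M)=(QM)_n$. If $M$ vanishes below degree $k$, then $B_*(M)_{k+t}$ involves only operations of degree at most $t$, and $B_s(M)_{k+t}=0$ for $s>t$.

For a finite set $S$, let $P_S^+$ be the span of the monomials in the variables $x_a$, $a\in S$, in which every exponent is positive. Thus $P_\emptyset^+=\F_2$, and as $\A$-modules
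\begin{equation}\label{ct21}
P_k=\bigoplus_{S\subset\{1,\ldots,k\}}P_S^+,\qquad P^+_{k+l}=P_k^+\otimes P_l^+.
\end{equation}
We put $X=x_1x_2\cdots x_k$, and we denote by
\[
u=u_k:P_k\longrightarrow\Sigma^k\F_2
\]
the map which takes the coefficient of $X$. We use the same letter for its restrictions to submodules.
\end{notas}

The map $u$ is $\A$-linear, because each term of $Sq^i(f)$ with $i>0$ has an exponent greater than one. It is $GL_k$-invariant, because it is the projection onto the top exterior power.

Let $\A(p)$ be the subalgebra generated by $Sq^1,Sq^2,\ldots,Sq^{2^p}$. The following facts are standard.

\begin{props}[See \cite{ma,st}]\label{md1}\

{\rm i)} The Poincar\'e series of $\A$ is $\prod_{i\geqslant1}(1-z^{2^i-1})^{-1}$.

{\rm ii)} The map $\theta\mapsto\theta(x_1\cdots x_m)$ is injective on operations of degree at most $m$.

{\rm iii)} $\A(p)$ is a finite-dimensional Hopf algebra which coincides with $\A$ in degrees less than $2^{p+1}$. Free $\A(p)$-modules are injective, and the tensor product of a free $\A(p)$-module with any $\A(p)$-module is free.
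\end{props}

\subsection{Some stability theorems}\

\begin{defns}
An \textit{FI-module} is a functor from finite sets and injections to $\F_2$-vector spaces. An FI-module $C$ is \textit{induced from degrees at most $t$} if
\[
C(S)=\bigoplus_{T\subset S}W(T),
\]
where $W$ is a functor on finite sets and bijections such that $W(T)=0$ for $|T|>t$. An injection $f$ acts by carrying $W(T)$ to $W(f(T))$.
\end{defns}

We need the bound on the torsion of an FI-module in terms of its generators and relations.

\begin{thms}[Church and Ellenberg \cite{ce}; see also {\cite[Proposition 3.1]{cmnr}}]\label{dlce}
Let $Y$ be the cokernel of a map between two FI-modules induced from degrees at most $t$. If $|S|\geqslant2t$, then every injection $S\to S'$ induces a monomorphism $Y(S)\to Y(S')$.
\end{thms}

The next result is used only for Theorem \ref{dl2}(iii). Let $F$ be an endofunctor of finite-dimensional $\F_2$-vector spaces. It has \textit{degree at most $\delta$} if its cross effects $\mathrm{cr}_mF(\F_2,\ldots,\F_2)$ vanish for all $m>\delta$.

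\begin{thms}[Betley \cite{be}, van der Kallen \cite{vk}]\label{dlbe}
There is an absolute constant $c_0$ such that, if $F$ has degree at most $\delta$ and $F(0)=0$, then
\[
H_i\big(GL_k;F(\F_2^k)\big)=0\quad\text{for }k\geqslant2i+\delta+c_0.
\]
\end{thms}

Here van der Kallen's theorem gives stability in this range (see also \cite{rw}), and Betley's theorem says that the stable homology is zero.

\section{On the homology of the cohits}\label{s3}

The main result of this section is Theorem \ref{dlm}, which computes the Tor groups of any module $M$ from the cohits of $M\otimes P_q^+$. We prepare for it by studying the actions of $\A$ and of $\partial$ separately.

\subsection{The vanishing of the higher Tor groups of $P_k^+$}\

\begin{lems}\label{bd1}
Fix $t\geqslant0$. For all sufficiently large $k$, we have $\Tor_{s,k+t}(P_k^+)=0$ for every $s\geqslant1$.
\end{lems}

\begin{proof}
Choose $p$ with $2^{p+1}>t$. The bar complexes of $P_k^+$ over $\A$ and over $\A(p)$ coincide in degree $k+t$, so we may work over $\A(p)$.

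Let $m$ be the top degree of $\A(p)$. By Proposition \ref{md1}(ii), the monomial $x_1\cdots x_m$ generates a free $\A(p)$-submodule $R$ of $P_m^+$. By Proposition \ref{md1}(iii), $P_m^+=R\oplus L$ for some graded submodule $L$. Since $x_1\cdots x_m$ spans $(P_m^+)_m$, the module $L$ vanishes in degrees at most $m$.

For $k\geqslant m(t+1)$, write
\[
P_k^+=(R\oplus L)^{\otimes(t+1)}\otimes P^+_{k-m(t+1)}
\]
and expand the tensor power. Every summand with a factor $R$ is free. The only other summand is $L^{\otimes(t+1)}\otimes P^+_{k-m(t+1)}$, which vanishes in degrees at most $k+t$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dl3}]
The case $t=0$ is clear, so let $t\geqslant1$. For an injection $f:S\to S'$, define $f^*:P^+_{S'}\to P^+_S$ by applying $u_1:P_1^+\to\Sigma\F_2$ to each tensor factor outside $f(S)$, and then renaming $x_{f(a)}$ as $x_a$. This map commutes with the Steenrod operations and lowers degrees by $|S'|-|S|$. Hence the dual spaces
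\[
C^s(S)=\big(B_s(P_S^+)_{|S|+t}\big)^*
\]
form a cochain complex of FI-modules.

Choose a homogeneous basis of $\A^+$. Then $C^s(S)$ has the basis dual to the elements $[\theta_1|\ldots|\theta_s]y$, where $y$ is a monomial. Let the \textit{support} of such an element be the set of $a\in S$ for which $x_a$ has exponent at least two in $y$. It has at most $t$ elements, since $\deg y\leqslant|S|+t$. An injection acts on the dual basis by renaming the variables and giving exponent one to the new ones. Sorting the basis by support, we see that each $C^s$ is induced from degrees at most $t$.

Let $s\geqslant1$, and let $Y$ be the cokernel of $C^{s-1}\to C^s$. The cohomology $H^s(C)$ is an FI-submodule of $Y$. By Theorem \ref{dlce}, the map
\[
H^s(C)(S)\longrightarrow H^s(C)(S')
\]
is injective whenever $S\subset S'$ and $|S|\geqslant2t$. Its target is zero for large $S'$, by Lemma \ref{bd1}. So its source, which is dual to $\Tor_{s,|S|+t}(P_S^+)$, is zero.

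It follows that $\dim(QP_k^+)_{k+t}$ is the Euler characteristic of $B_*(P_k^+)_{k+t}$ when $k\geqslant2t$. If $a(z)$ is the Poincar\'e series of $\A$, then these Euler characteristics have generating function
\[
\sum_{s\geqslant0}(-1)^s(a(z)-1)^s(1-z)^{-k}=a(z)^{-1}(1-z)^{-k}.
\]
Proposition \ref{md1}(i) now gives the formula.
\end{proof}

\begin{corls}\label{hq2}
Let $M$ be an $\A$-module which vanishes in negative degrees. If $0\leqslant2t\leqslant k$ and $s\geqslant1$, then $\Tor_{s,k+t}(M\otimes P_k^+)=0$.
\end{corls}

\begin{proof}
Filter $M$ by its submodules $M_{\geqslant j}$. For $0\leqslant j\leqslant t$, the $j$-th quotient of the induced filtration on $M\otimes P_k^+$ is a sum of copies of $\Sigma^jP_k^+$, and Theorem \ref{dl3} applies with $t-j$ in place of $t$. The submodule $M_{>t}\otimes P_k^+$ vanishes in degrees at most $k+t$. Now use the long exact sequences.
\end{proof}

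\subsection{Some properties of the operator $\partial$}\

\medskip
Until the end of this section, $q=2^r\geqslant4$ and $E=\{\tau_b:b\in\F_q\}$. We use the identity
\begin{equation}\label{ct31}
\sum_{b\in\F_q^*}b^{\,j}=\begin{cases}1,&\text{if }q-1\text{ divides }j,\\0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{lems}\label{bd2}
Let $V$ be a representation of the affine group over $\F_q$. Then $V=\bigoplus_{s}V(s)$, $\partial^2=0$ and $\partial V(s)\subset V(s-1)$. If the group acts trivially, then $V=V(0)$ and $\partial=0$.
\end{lems}

\begin{proof}
The group $\F_q^*$ has odd order and its characters are the maps $\lambda\mapsto\lambda^{-s}$, which gives the decomposition. By \eqref{ct31}, $\sum b^{-1}=0$, so $\partial$ is zero on trivial modules. The $\tau_b$ are commuting involutions, so $\partial^2=\sum b^{-2}=0$. Finally, $\sigma_\lambda\tau_b\sigma_\lambda^{-1}=\tau_{\lambda b}$ gives $\sigma_\lambda\partial=\lambda\partial\sigma_\lambda$, and hence $\partial V(s)\subset V(s-1)$.
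\end{proof}

\begin{lems}\label{bd3}
Let $V=\bigoplus_{\xi\in\Xi}V_\xi$ be an $\F_q[E]$-module. Suppose that $E$ permutes the summands through an action on $\Xi$ which has no fixed point. Then $\ker\partial=\operatorname{im}\partial$ on $V$.
\end{lems}

\begin{proof}
We may assume that $\Xi$ is a single orbit $\F_q/J$, where $J$ is a proper additive subgroup. Choose a non-zero additive map $\chi:\F_q\to\F_2$ which vanishes on $J$. It has the form $\chi(b)=\sum_{i=0}^{r-1}(\gamma b)^{2^i}$ for some $\gamma\in\F_q^*$. By \eqref{ct31},
\[
\sum_{b\in\F_q^*}b^{-1}\chi(b)=\sum_{i=0}^{r-1}\gamma^{2^i}\sum_{b\in\F_q^*}b^{2^i-1}=\gamma.
\]
Let $h$ act on $V_{a+J}$ as the scalar $\chi(a)$. Then $h\tau_b+\tau_bh=\chi(b)\tau_b$, and so
\[
h\partial+\partial h=w,\qquad\text{where }w=\sum_{b\in\F_q^*}b^{-1}\chi(b)\tau_b.
\]
The operator $w$ commutes with $\partial$, and it is invertible because $w^2=\gamma^2$. If $\partial v=0$, then $v=(h\partial+\partial h)w^{-1}v=\partial(hw^{-1}v)$. The lemma is proved.
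\end{proof}

\subsection{A construction of the Tor groups from the cohits}\

\medskip
The affine group acts on $M\otimes P_q^+$ through the second factor.

\begin{thms}\label{dlm}
Let $M$ be an $\A$-module which vanishes in negative degrees. If $0\leqslant t\leqslant q/2$ and $0\leqslant s\leqslant q-2$, then there is an isomorphism, natural in $M$,
\[
H_s\big(\F_q\otimes Q(M\otimes P_q^+)_{q+t}\big)\cong\F_q\otimes\Tor_{s,t}(M).
\]
\end{thms}

The proof uses the following elementary lemma.

\begin{lems}\label{bd4}
Let $(C_*,d)$ be a bounded chain complex over a field of characteristic two, and let $\partial$ be a chain map $C_*\to C_*$ with $\partial^2=0$. If either $d$ or $\partial$ has zero homology, then so does $D=d+\partial$ on $\bigoplus_iC_i$.
\end{lems}

\begin{proof}
Clearly $D^2=0$. Let $y\ne0$ satisfy $Dy=0$.

Suppose $d$ has zero homology, and let $y_i$ be the lowest non-zero component of $y$. Then $dy_i=0$, so $y_i=dv$ with $v\in C_{i+1}$. The cycle $y+Dv$ has components only in degrees greater than $i$.

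Suppose instead that $\partial$ has zero homology, and let $y_i$ be the highest non-zero component. Then $\partial y_i=0$, so $y_i=\partial v$ with $v\in C_i$. The cycle $y+Dv$ has components only in degrees less than $i$.

Since $C_*$ is bounded, in both cases finitely many such steps express $y$ as a boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dlm}]
Put
\[
V=\F_q\otimes Q(M\otimes P_q^+)_{q+t},\quad C_*=\F_q\otimes B_*(M\otimes P_q^+)_{q+t},\quad\bar C_*=\F_q\otimes B_*(M)_t.
\]
We regard $V$ as a complex concentrated in homological degree zero, and we let the affine group act trivially on $\bar C_*$. The projection onto cohits and the map $1\otimes u$ give surjective equivariant chain maps
\begin{equation}\label{ct32}
V\xleftarrow{\ \alpha\ }C_*\xrightarrow{\ \beta\ }\bar C_*.
\end{equation}
All three complexes are concentrated in homological degrees $0,\ldots,t$.

By Corollary \ref{hq2}, the differential $d$ has zero homology on $\ker\alpha$.

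The space $\ker\beta$ has a basis consisting of elements $[\theta_1|\ldots|\theta_i]\,m\otimes Xy$. Here the $\theta$'s and $m$ run through homogeneous bases, and $y$ is a monomial with $0<\deg y\leqslant t$. The group $E$ permutes this basis through its action on $y$. It is transitive on the variables, so a monomial fixed by $E$ has degree divisible by $q$. Since $t<q$, no basis element is fixed. By Lemma \ref{bd3}, the operator $\partial$ has zero homology on $\ker\beta$.

By Lemma \ref{bd4}, the operator $D=d+\partial$ has zero homology on both kernels. Therefore $\alpha$ and $\beta$ induce isomorphisms on $D$-homology.

It remains to follow the gradings. Give the eigenspace $C_i(j)$ the degree $i+j\in\mathbb Z/(q-1)$, and grade $V$ and $\bar C_*$ in the same way. Then $\alpha$ and $\beta$ preserve degrees, and $D$ has degree $-1$ by Lemma \ref{bd2}. On $V$ we have $D=\partial$, so the homology in degree $s$ is $H_s(V)$. On $\bar C_*$ we have $\partial=0$ and $j=0$, so the homology in degree $s$ is
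\[
\bigoplus_{i\equiv s\ (\mathrm{mod}\ q-1)}\F_q\otimes\Tor_{i,t}(M).
\]
Only the indices $0\leqslant i\leqslant t\leqslant q/2\leqslant q-2$ contribute, so this sum reduces to its term $i=s$. The maps in \eqref{ct32} are natural in $M$, and the theorem is proved.
\end{proof}

\begin{rems}\label{nx1}
The isomorphism is explicit. Represent a class of $H_s(V)$ by $f_0\in C_0(s)$. By Corollary \ref{hq2}, we can solve successively
\[
df_i=\partial f_{i-1},\qquad f_i\in C_i(s-i),\quad i\geqslant1.
\]
Then $\sum_if_i$ is a $D$-cycle, and the image of the class is represented by $\beta(f_s)$.
\end{rems}

\begin{rems}
The extension of scalars can be undone. Let $\phi$ be the semilinear operator which squares scalars and sends $x_a$ to $x_{a^2}$. It commutes with $d$, $\partial$, $\alpha$ and $\beta$. It preserves the eigenspaces, since $\phi\sigma_\lambda=\sigma_{\lambda^2}\phi$. On $\bar C_*$ it acts only on the scalars. Hence $\Tor_{s,t}(M)$ itself is the space of fixed points of $\phi$ on $H_s(V)$.
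\end{rems}

\section{An application to the cohomology of the Steenrod algebra}\label{s4}

\subsection{Proofs of Theorem \ref{dl1} and Corollary \ref{hq}}\

\begin{proof}[Proof of Theorem \ref{dl1}]
By \eqref{ct21}, we have a decomposition of modules over the affine group
\[
(QP_q)_{q+t}=(QP_q^+)_{q+t}\oplus\bigoplus_{\emptyset\ne S\subsetneq\F_q}(QP_S^+)_{q+t}.
\]
No non-empty proper subset of $\F_q$ is invariant under all translations. By Lemma \ref{bd3}, the last sum therefore contributes nothing to $H_s$. Now apply Theorem \ref{dlm} with $M=\F_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hq}]
Apply Theorem \ref{dlm} with $M=P_j$. The isomorphism is $GL_j$-equivariant by naturality. By \eqref{ct21}, $P_j\otimes P_q^+$ is an $\A$-module summand of $P_j\otimes P_q=P_{j+q}$.
\end{proof}

\subsection{Proof of Theorem \ref{dl2}}\

\begin{notas}
Let $G$ be a finite group which acts on an $\A$-module $M$ by degree-preserving $\A$-linear maps. We set
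\[
\E_G^{s,n}(M)=\Ext^s_{\A\otimes\F_2[G]}(M,\Sigma^n\F_2).
\]
\end{notas}

This group is the hypercohomology of $G$ with coefficients in the dual of $B_*(M)_n$. So there is a spectral sequence
\begin{equation}\label{ct41}
H^i\big(G;\Tor_{j,n}(M)^*\big)\Longrightarrow\E_G^{i+j,n}(M).
\end{equation}
If $M$ is concentrated in degree $n$, then $\E_G^{s,n}(M)=H^s(G;M^*)$. For general $M$, the projection $\pi:M\to(QM)_n$ induces the edge homomorphism
\[
\pi^*:H^s\big(G;(QM)_n^*\big)\longrightarrow\E_G^{s,n}(M)
\]
of \eqref{ct41}. For the trivial module, the K\"unneth formula gives
\[
\E_G^{*,k+t}(\Sigma^k\F_2)=H^*(G)\otimes\Ext^{*,t}.
\]
The groups $\E_G^{*,n}(M)$ are naturally $H^*(G)$-modules. The coproduct of $\A$ gives natural cross products $\E_G(M)\otimes\E_{G'}(M')\to\E_{G\times G'}(M\otimes M')$. In the two special cases just described, these are the usual products in group cohomology and in $\Ext$.

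\begin{defns}
Let $k\geqslant\max\{1,2t\}$, $M=P_k^+$ and $n=k+t$. By Theorem \ref{dl3} and \eqref{ct41}, $\pi^*$ is an isomorphism for every subgroup $G$ of $\Sigma_k$. Taking $G=\Sigma_k$, we define $\Theta_k(y)$, for $y\in\Ext^{s,t}$, by
\begin{equation}\label{ct42}
\pi^*\Theta_k(y)=u_k^*(1\otimes y).
\end{equation}
\end{defns}

\begin{proof}[Proof of Theorem \ref{dl2}]
i) Let $y\in\Ext^{s,t}$ and $z\in\Ext^{s',t'}$, with $k\geqslant2t$ and $l\geqslant2t'$. Put $G=\Sigma_k\times\Sigma_l$. The tensor product of the projections for $P_k^+$ and $P_l^+$ factors as
\[
P_{k+l}^+\xrightarrow{\ \pi\ }(QP^+_{k+l})_{k+l+t+t'}\longrightarrow(QP_k^+)_{k+t}\otimes(QP_l^+)_{l+t'}.
\]
The second map is dual to the pairing of the spaces $K^+$. Also, $u_{k+l}=u_k\otimes u_l$. By naturality of cross products,
\[
\pi^*\big(\Theta_k(y)\times\Theta_l(z)\big)=u_k^*(1\otimes y)\times u_l^*(1\otimes z)=u_{k+l}^*(1\otimes yz)
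\]
in $\E_G(P^+_{k+l})$. Since $k+l\geqslant2(t+t')$, the map $\pi^*$ is an isomorphism for $G$, and the assertion follows from \eqref{ct42}.

ii) Let $N$ be the kernel of $u:P_k^+\to\Sigma^k\F_2$. As $E$ acts freely on the variables, a monomial fixed by $E$ has degree divisible by $|E|$. Since $|E|>t$, no monomial $Xy$ with $0<\deg y\leqslant t$ is fixed. Thus $B_*(N)_{k+t}$, and also its dual, is a bounded complex whose terms are sums of modules $\F_2[E/J]$ with $J\ne E$.

The class $e$ restricts to zero on each proper subgroup $J$, so it annihilates $H^*(E;\F_2[E/J])=H^*(J)$. Hence a power of $e$ annihilates $\E_E^{*,k+t}(N)$. By the long exact sequence, the $H^*(E)$-linear map
\[
u^*:H^*(E)\otimes\Ext^{*,t}\longrightarrow\E_E^{*,k+t}(P_k^+)
\]
becomes an isomorphism when $e$ is inverted. The map $\pi^*$ identifies its target with $H^*(E;K_k^+(k+t))$. Under this identification, $u^*(1\otimes y)$ is the restriction of $\Theta_k(y)$. This proves (ii).

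Since $H^*(E)$ is a polynomial algebra and $e\ne0$, it also follows that $\Theta_k$ is injective, even after restriction to $E$.

iii) Put $n=k+t$. For a vector space $W$, let $\bar S(W)$ be the part of positive degree in the symmetric algebra on $W$, with $W$ in degree one. It is an $\A$-module, functorially in $W$. For $j\geqslant1$, consider the functor
\[
F_j(W)=\Tor_{j,n}\big(\bar S(W)\big).
\]
We have $F_j(0)=0$, and \eqref{ct21} shows that
\[
\mathrm{cr}_mF_j(\F_2,\ldots,\F_2)=\Tor_{j,n}(P_m^+).
\]
This group is zero for $m>n$ by degree, and for $2n/3\leqslant m\leqslant n$ by Theorem \ref{dl3}. So $F_j$ has degree at most $2n/3$.

Take $c=3c_0$, where we may assume $c_0\geqslant1$. The hypothesis $k\geqslant6s+2t+c$ is equivalent to $k\geqslant2s+2n/3+c_0$. By Theorem \ref{dlbe} and duality,
\[
H^i\big(GL_k;F_j(\F_2^k)^*\big)=0\qquad(i\leqslant s,\ j\geqslant1).
\]
Write $\bar P_k=\bar S(\F_2^k)$. By \eqref{ct41}, the map
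\[
\pi^*:H^s\big(GL_k;K_k(n)\big)\longrightarrow\E^{s,n}_{GL_k}(\bar P_k)
\]
is an isomorphism. Since $u:\bar P_k\to\Sigma^k\F_2$ is $GL_k$-invariant, formula \eqref{ct42} now defines a homomorphism $\Ext^{s,t}\to H^s(GL_k;K_k(n))$.

Restrict to $\Sigma_k$ and apply the projection $K_k(n)\to K_k^+(n)$. By naturality for the inclusion $P_k^+\subset\bar P_k$, the composite is $\Theta_k$. If $k$ is divisible by a power of two greater than $t$, then a subgroup $E$ as in (ii) exists. So $\Theta_k$ is injective, and hence so is its lift. The theorem is proved.
\end{proof}

\section{Appendix}\label{s5}

We list the classes of Theorem \ref{dl1} in the lowest internal degrees. As before, $X$ is the product of all the variables.

\medskip
\textit{The case $t=0$.} The class of $X$ spans $H_0$ and corresponds to the unit.

\medskip
\textit{The case $t=1$.} Put $f=X\sum_{a\in\F_q}a\,x_a$. Then $\sigma_\lambda f=\lambda^{-1}f$ and $\tau_bf=f+b\,Sq^1(X)$. By \eqref{ct31}, $\partial f=Sq^1(X)$. In Remark \ref{nx1} we can take $f_0=f$ and $f_1=[Sq^1]X$. Thus the class of $f$ in $H_1$ corresponds to the dual of $h_0$.

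\medskip
\textit{The case $t=2$, $q=4$.} The space $(P_4^+)_6$ has as a basis the four monomials $Xx_a^2$ and the six monomials $Xx_ax_b$ with $a\ne b$. The hit polynomials in it are spanned by
\[
Sq^1(Xx_a)=Xx_a\sum_{b\ne a}x_b,\qquad Sq^2(X)=X\sum_{\{a,b\}}x_ax_b.
\]
Hence $\dim(QP_4^+)_6=6$, as Theorem \ref{dl3} predicts.

The classes $[Xx_a^2]$ span a free $E$-summand, which has no $\partial$-homology. The relations show that $m_\gamma=[Xx_ax_{a+\gamma}]$ depends only on $\gamma\in\F_4^*$, and that $\sum_\gamma m_\gamma=0$. So $E$ acts trivially on the complementary two-dimensional summand, and $\sigma_\lambda m_\gamma=m_{\lambda\gamma}$. Therefore
\[
H_0=0,\qquad H_1=\Big\langle\sum_\gamma\gamma\,m_\gamma\Big\rangle,\qquad H_2=\Big\langle\sum_\gamma\gamma^2m_\gamma\Big\rangle.
\]
This agrees with $\Ext^{0,2}=0$, $\Ext^{1,2}=\langle h_1\rangle$ and $\Ext^{2,2}=\langle h_0^2\rangle$.

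\medskip
Some restriction on $t$ is needed in Theorem \ref{dl3}. For $k=t=2$ the formula gives $1$, while $(QP_2^+)_4$ has the basis $[x_1^3x_2]$, $[x_1x_2^3]$. We do not know whether the range $2t\leqslant k$ can be extended to $t<k$.

\end{document}
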